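\documentclass[12pt]{article}
\title{Birational geometry of symplectic resolutions of slices in nilpotent orbit closures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newtheorem{Rque}[Thm]{Remark}
\newtheorem{Exam}[Thm]{Example}
\numberwithin{equation}{section}
\def\C{{\mathbb C}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\PP{{\mathbb P}}
\def\g{{\mathfrak g}}
\def\h{{\mathfrak h}}
\def\n{{\mathfrak n}}
\def\z{{\mathfrak z}}
\def\so{\mathfrak{so}}
\def\Pic{\mathrm{Pic}}
\def\im{\mathrm{Im}}
\def\reg{\mathrm{reg}}
\def\git{/\!\!/}

\begin{document}
\maketitle

\section{Introduction}

Let $\g$ be a classical complex simple Lie algebra, let $O\subset\g$ be a nilpotent orbit, and let $X$ be the normalization of $\bar O$. Namikawa \cite{Na1} proved that any two Springer resolutions of $X$ are joined by flops modelled on two explicit series, the Mukai flops of types A and D. With further series of flops, this was extended to exceptional Lie algebras \cite{Na2}, to Springer maps of higher degree \cite{Fu1,Na3}, and to $\Q$-factorial terminalizations of $X$ \cite{Na4,Fu2}. For classical $\g$, types A and D suffice even for terminalizations \cite{Na4}. Terminalizations of coverings of $O$ are constructed and counted in \cite{Na5}.

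These results describe the singularity at the vertex, where every resolution is a homogeneous bundle over a flag variety. We study an arbitrary point $x\in X$. Let $e\in\bar O$ be its image, and let $S\subset X$ be the connected component through $x$ of the inverse image of the Slodowy slice at $e$. We call $S$ a {\em slice} of $X$. It is a conical symplectic variety, and near $x$ the variety $X$ is the product of $S$ and a disc. For $e=0$ we have $S=X$.

For $\mathfrak{sl}(n)$, Yamagishi \cite{Ya} showed that every crepant resolution of $S$ is restricted from $X$. This fails in the other classical types. A slice can have resolutions when $X$ has none, and it can have several when $X$ has one (Example \ref{ex1}). The related phenomenon of additional divisor classes on slices of the nilpotent cone is studied in \cite{LNS}. Our main result determines the flops at every point.
\vspace{0.12cm}

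{\bf Theorem \ref{main}}. {\em Let $S$ be any slice of the normalization of any nilpotent orbit closure in a classical Lie algebra.

(1) Any two projective symplectic resolutions of $S$ are connected by finitely many flops, each locally a trivial family of Mukai flops of type A or D.

(2) Any two $\Q$-factorial terminalizations of $S$ are connected by finitely many flops, each locally a trivial family of Mukai flops of type A or D, or of twisted Mukai flops.}
\vspace{0.12cm}

The case $e=0$ of (1) is \cite[Theorem 4.4]{Na1}. A {\em twisted Mukai flop} is obtained by varying the Hamiltonian reduction of $T^*\C^\ell\times R$ by $\C^*$, where $R$ is a transversal singularity of a terminal orthogonal orbit closure (see \S 3). One might expect types A and D to suffice in (2), as they do at the vertex. This is false already for a 4-dimensional slice in $\so(11)$ (Example \ref{ex3}). In fact every twisted Mukai flop with $\Q$-factorial $R$ occurs (Example \ref{ex2}).

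The proof uses deformations. A flop persists over a hyperplane in the space of Poisson deformations of $S$. This hyperplane meets the deformations that come from adjoint orbits in codimension at most one, which reduces the problem to maximal parabolic subgroups (\S 4). For these we compute the curve classes in all fibres (\S 5).
\vspace{0.15cm}

{\bf Notation and Convention}. Germs are complex analytic. We write $\approx$ for an isomorphism of germs after multiplying both sides by discs. A {\em model} of a symplectic variety is a normal variety with a projective crepant birational morphism to it. A {\em terminalization} is a $\Q$-factorial terminal model. For a divisor $D$ on a terminal model $\pi:Y\to S$ we put $Y(D):=\mathrm{Proj}\bigoplus_m\pi_*\mathcal O(mD)$.

A symplectic variety is terminal if and only if its singular locus has codimension $\ge4$ \cite{Na6}. A conical symplectic variety has finitely many terminalizations $Y$. They are connected by flops, and $\Pic(Y)_\Q=H^2(Y,\Q)=H^2(Y_\reg,\Q)$ (see \cite{Na7,Na9}).

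\section{Nilpotent orbits and slices}

We first note that the problem depends only on the germ of $S$ up to $\approx$.

\begin{Lem}\label{germ}
Let $S$ be a conical symplectic variety and $\Delta$ a polydisc. Every model of the germ of $S\times\Delta$ at the vertex is the germ of $Z\times\Delta$ for a model $Z$ of $S$. Up to $\Q$-linear equivalence, its Weil divisors come from $Z$. Every model of a product of conical symplectic varieties is a product of models.
\end{Lem}

{\em Proof}. Take a terminalization $Y\to S$, and let $U\subset Y\times\Delta$ be the inverse image of a small ball about the vertex. Then $U_\reg$ is homotopy equivalent to $Y_\reg$. The singularities of $U$ are rational and have codimension $\ge4$, so $H^i(U_\reg,\mathcal O)=0$ for $i=1,2$. The exponential sequence gives $H^1(Y_\reg,\Z)=0$ and $\Pic(U_\reg)=H^2(Y_\reg,\Z)$. Thus all divisor classes on $U$ come rationally from $Y$. Since $U$ contains every crepant divisor, any model of the germ is the Proj of the section ring of a divisor on $U$. This proves the first two assertions. The last follows in the same way from the K\"unneth formula. \qed
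\vspace{0.12cm}

Let $V$ carry a non-degenerate symmetric or skew-symmetric form. Let $G(V)$ be its full isometry group, with Lie algebra $\g(V)$. We take $O$ to be a nilpotent $G(V)$-orbit; a very even orbit then has two components, which does not affect the slices. For $y\in O$ put
$$r_a:=\mathrm{rank}(y^a),\qquad h_a:=r_{a-1}-r_a,\qquad m_a:=h_a-h_{a+1}.$$
The $h_a$ are the column heights of the Young diagram, and $m_a$ is the multiplicity of the part $a$.

The form $\langle y^a\cdot,\cdot\rangle$ induces a non-degenerate form on $\im(y^a)$. We call $a$ {\em orthogonal} or {\em symplectic} according to the type of this form. The two types alternate. The rank $r_a$ is even for symplectic $a$, and $m_a$ is even for orthogonal $a$. Orbits correspond to convex, eventually zero sequences $(r_a)$ with this parity, and the closure order is given by comparing ranks. A {\em node} is an index $a\ge1$ with $r_a>0$. It is {\em balanced} if $m_a=0$.

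For $e\in\bar O$ put $q_a:=\mathrm{rank}(e^a)$ and $v_a:=r_a-q_a$; thus $v_0=0$. Put
$$J_a:=\mathrm{Ker}(e)\cap\im(e^a),\qquad W_a:=J_{a-1}/J_a,\qquad w_a:=\dim W_a.$$
The form on $\im(e^{a-1})$ induces a non-degenerate form on $W_a$, and the reductive centralizer of $e$ is $\prod G(W_a)$. We have
\begin{equation}\label{bal}
w_a+v_{a-1}+v_{a+1}=2v_a+m_a.
\end{equation}

Take spaces $V_a$ of dimension $v_a$ with forms of the type of $a$. The group $K=\prod G(V_a)$ acts on the symplectic vector space
$$\bigoplus_{a\ge1}(V_a\otimes V_{a+1})\oplus\bigoplus_{a\ge1}(V_a\otimes W_a).$$
Let $N(v,w)$ be the zero fibre of the moment map, and put $Q(v,w):=N(v,w)\git K$. For $e=0$ we write $N_O$ for $N(v,w)$.

\begin{Thm}[{\cite[\S5]{KP}}]\label{KP}
$N_O$ is a reduced complete intersection of the expected dimension, and $N_O\git K=\bar O$. The inverse image of an orbit of codimension $2c$ has codimension at least $c$.
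\end{Thm}

The following local form is familiar in the physics literature (cf.\ \cite{CH}).

\begin{Prop}\label{local}
The germ $(\bar O,e)$ is isomorphic to the germ of $Q(v,w)\times[\g,e]$ at the origin, equivariantly for $\prod G(W_a)$. Over this germ, $N_O$ is a homogeneous fibre bundle with fibre $N(v,w)\times[\g,e]$.
\end{Prop}

{\em Proof}. Write the $a$-th space in the definition of $N_O$ as $\im(e^a)\oplus V_a$. The maps $e:\im(e^{a-1})\to\im(e^a)$, extended by zero, give a point over $e$ with stabilizer $\prod G(V_a)$.

Its orbit is closed. Indeed, if a one-parameter subgroup has a limit at this point, then each $\im(e^a)$ lies in the sum of the non-negative weight spaces. It therefore projects isometrically into weight zero, and Witt's theorem puts the limit in the same orbit.

In the symplectic normal space to the orbit, the multiplicity space of $V_a$ is the virtual representation
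$$\im(e^{a-1})+\im(e^{a+1})-2\,\im(e^a)=W_a.$$
The other non-trivial summands are the $V_a\otimes V_{a+1}$. Now apply the symplectic slice theorem \cite{Lo1}, including $\prod G(W_a)$ in the acting group. \qed
\vspace{0.12cm}

A {\em block} is a maximal interval of nodes on which $v_a>0$. The variety $Q(v,w)$ is the product of the varieties of its blocks, and reversing the order of a block does not change its variety. We call $e$ {\em deep} in $\bar O$ if $v_a>0$ at every node. Every block comes from a deep point of another orbit closure. To see this, renumber its nodes from $1$, take $e'$ with multiplicities $w_a$ on these nodes and no other parts, and take the orbit with ranks $\mathrm{rank}(e'^a)+v_a$. By (\ref{bal}) the numbers $m_a$ on the block are unchanged.

Let $\delta_a$ be the value of $v$ at the orthogonal member of $\{a,a+1\}$ minus its value at the symplectic member. Counting dimensions with (\ref{bal}) gives
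\begin{equation}\label{dim}
\dim Q(v,w)=\sum_{a\ge1}m_av_a+\sum_{a\ge0}\frac{\delta_a(\delta_a+1)}2.
\end{equation}
All terms are non-negative. Each end of a block contributes at least $1$, and each unbalanced node of a block contributes at least $2$.

\begin{Lem}\label{small}
(1) If no symplectic node is balanced, then $N_O$ and $\bar O$ are normal.

(2) If no node is balanced, then $\bar O$ is terminal. Along orbits of codimension $\le6$ it has quotient singularities, except along the following orbits $O_j$. The node $j$ is symplectic with $m_j=2$, and $O_j$ is obtained by lowering $r_j$ by $2$. The transversal singularity along $O_j$ is $\bar O_{[2^2,1^2]}\subset\so(6)$.
\end{Lem}

{\em Proof}. (1) By (\ref{dim}), an orbit of codimension $2$ has a single block, consisting of one orthogonal node with $v_a=1$. The group $K$ is then finite, so $N_O$ is smooth over this orbit. By Theorem \ref{KP} and Serre's criterion, $N_O$ is normal.

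(2) A block with $c$ nodes has dimension at least $2c+2$. In dimension $\le6$ the possibilities are:
\begin{itemize}
\item one orthogonal node with $v=1$, which gives $\C^w/\pm1$;
\item one symplectic node with $v=2$ and $m=1$ or $2$, which gives the minimal orbit closure of $\so(5)$, namely $\C^4/\pm1$, or that of $\so(6)$;
\item two nodes with $v=(1,2)$ and $m=(2,1)$, which gives a quotient of $\C^2\times(\C^4/\pm1)$ by an involution. \qed
\end{itemize}

\begin{Lem}\label{fact}
Assume that no node is balanced.

(1) A Weil divisor on an open subset of $\bar O\times\Delta$ is $\Q$-Cartier if it is so along all the $O_j\times\Delta$.

(2) Assume also that $O$ is not an orbit $[2^{k-1},1^2]$ of $\so(2k)$. If $e$ is deep, then every Weil divisor near $(e,0)$ is $\Q$-Cartier.
\end{Lem}

{\em Proof}. (1) By Lemma \ref{germ} we may work with an algebraic divisor on $Q(v,w)$. A multiple of it is Cartier outside codimension $8$. By Theorem \ref{KP}, its pull-back is a $K$-linearized line bundle outside codimension $4$ in $N(v,w)$. Local complete intersections of dimension $\ge4$ are parafactorial \cite[XI, 3.13]{Gr}, so the bundle extends to $N(v,w)$. On this normal cone it is trivial, and $K$ acts by a character. All characters of $K$ have finite order. Hence a multiple of the divisor is principal.

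(2) The local class groups along $O_j$ form a homogeneous local system of rank one. At $y\in O_j$ the reductive centralizer acts on the stalk by $\det W_j(y)$, because a reflection in $O(6)$ interchanges the two small resolutions of $\bar O_{[2^2,1^2]}$. This character equals $\det\im(y^{j-1})\cdot\det\im(y^{j+1})$. So the local system is the sign system of the double cover
$$N_{O_j}\git K^+\to\bar O_j,$$
where $K^+$ is the kernel of the product of the determinants at the nodes adjacent to $j$. Our assumption on $O$ guarantees that such a node exists.

Since $e$ is deep, the stabilizer of the closed orbit over $e$ contains a reflection at that node. Hence the cover has only one point over $e$. It is normal by Lemma \ref{small}(1), so its restriction to $O_j$ is connected near $e$. The local system therefore has no non-zero section near $e$, and (1) applies. \qed
\vspace{0.12cm}

We recall the terminalizations of $X$ constructed in \cite{Na4}. Delete pairs of equal columns from the diagram of $O$ until none is left, and let $k_1,\dots,k_s$ be the heights of the pairs. What remains is the diagram of an orbit $O_L\subset\g(V_L)$ with no balanced node. Put $G=G(V)^\circ$. For a suitable parabolic subgroup $P$, with nilradical $\n$ and Levi factor $L=\prod GL(k_i)\times G(V_L)^\circ$, put
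$$Y_P:=G\times^P(\n+\bar O_L).$$
Two conventions are needed. If $O$ is very even, we keep one of its components. If $O_L$ is the orbit $[2^{k-1},1^2]$ of $\so(2k)$, with $k\ge1$ odd, we replace $SO(2k)$ by $GL(k)$ and $V_L$ by $0$. Then $Y_P\to X$ is a terminalization. It is also shown in \cite{Na4} that $X$ is not terminal if some node is balanced. For $\mathfrak{sl}(n)$ we let $Y_P$ be a Springer resolution.

Let $Y_S\subset Y_P$ be the inverse image of a slice $S$. The action map $G\times Y_S\to Y_P$ is smooth, so $Y_S$ is a terminal model of $S$ and is locally $\approx\bar O_L$. It need not be $\Q$-factorial.

We need a formula for the fibres of $Y_P$. For $U\subset\mathrm{Ker}(e)$, let $U_a\subset W_a$ be its graded pieces for the filtration $(J_a)$. Let $u_a=\dim U_a$, and let $\rho_a$ be the rank of the form on $U_a$. In $\im(e^{a-1})$, the orthogonal complement of $e^{a-1}(U^\perp)$ is $U\cap J_{a-1}$. Therefore
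\begin{equation}\label{rank}
\mathrm{rank}\bigl(\langle e^{a-1}\cdot,\cdot\rangle|_{U^\perp}\bigr)=q_{a-1}-2\sum_{b\ge a}u_b+\rho_a.
\end{equation}
For isotropic $U$, this is the rank of $e^{a-1}$ on $U^\perp/U$.

\begin{Prop}\label{Qf}
If $e$ is deep, then $Y_S$ is $\Q$-factorial.
\end{Prop}

{\em Proof}. We may assume $O_L\ne0$. Fix an orbit $O_j\subset\bar O_L$ as in Lemma \ref{small}, and let $\Sigma$ be a connected component of the corresponding stratum of $Y_S$. Being $\Q$-Cartier is an open and closed condition along $\Sigma$. By Lemma \ref{fact}, it suffices to find a point of $\bar\Sigma$ that corresponds to a deep point of $\bar O_L$.

Since $\bar O_j$ is normal, $\bar\Sigma$ is a connected component of $Y_S\cap G\times^P(\n+\bar O_j)$. It is stable under the contracting $\C^*$-action, so it contains a connected component $\Phi$ of the fibre of $G\times^P(\n+\bar O_j)$ over $e$. The points of $\Phi$ are isotropic flags. Their first members form a closed subset of $\mathrm{Gr}(k_1,\mathrm{Ker}(e))$, stable under the connected centralizer of $e$.

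This centralizer induces on $\mathrm{Ker}(e)$ the group $\prod G(W_a)^\circ$ and the whole unipotent radical of the stabilizer of $(J_a)$. Passing to a closed orbit, we find a first member $U$ with $J_i\subset U\subset J_{i-1}$ for some $i$, and with $U_i$ isotropic or coisotropic. Let $e^-$ be the endomorphism induced on $U^\perp/U$. By (\ref{rank}), the rank of $(e^-)^a$ is either $q_a-2k_1$ or $q_{a+2}$.

Let $O^-$ be obtained from $O$ by deleting two columns of height $k_1$, and let $p_a$ be its ranks. Then $r_a-2k_1\le p_a$ and $r_{a+2}\le p_a$. Since $e$ is deep in $\bar O$, it follows that $e^-$ is deep in $\bar O^-$. Now $\Phi$ contains a connected component of the analogous variety of flags for $e^-$, and we conclude by induction on $s$. \qed

\section{Mukai flops}

{\bf Mukai flops of types A and D} (\cite[\S3]{Na1}). These are the diagrams
$$T^*\mathrm{Gr}(k,n)\to\bar O_{[2^k,1^{n-2k}]}\leftarrow T^*\mathrm{Gr}(n-k,n)\qquad(0<2k<n),$$
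$$T^*\mathrm{OG}^+(k,2k)\to\bar O_{[2^{k-1},1^2]}\leftarrow T^*\mathrm{OG}^-(k,2k)\qquad(k\ge3\text{ odd}).$$
The fibres are Grassmannians or spinor varieties, so they have Picard number at most one. This remains true for $2k=n$ in the first diagram and for the Springer map of $\mathrm{OG}^\pm(k,2k)$ with $k$ even. In those two cases the exceptional locus is a divisor.
\vspace{0.12cm}

{\bf Twisted Mukai flops}. Let $R$ be a point, or the variety $Q(v,w)$ of a block with no balanced node, whose first node is symplectic with $w_1\ge2$. Let $T=SO(2)\cong\C^*$ act on $R$ by rotating a non-degenerate plane in $W_1$.

\begin{Lem}\label{torus}
$T$ acts freely outside $R^T$. If $R$ is not a point, then $R^T$ has codimension at least $4$.
\end{Lem}

{\em Proof}. By Proposition \ref{local}, $R\times[\g,e]$ is equivariantly isomorphic, near the origin, to a germ $(\bar O,e)$ in $\g=\so(V)$. Here $T$ rotates a plane in $V$, so its weights on $\g$ are $0,\pm1$. Hence the cone $R$ embeds in a representation with these weights, which gives the first assertion.

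For a $T$-fixed nilpotent element $y$, the weight $1$ part of $[\g,y]$ has dimension $\mathrm{rank}(y)$. So in the smooth locus of $R$ the fixed locus has codimension $2(r_1-q_1)=2v_1\ge4$. The singular locus has codimension $\ge4$ by Lemma \ref{small}. \qed
\vspace{0.12cm}

Let $\ell\ge1$ be odd, with $\ell\ge3$ if $R$ is a point. Let $T$ act on $\C^\ell$ with weight $1$, and let $\mu:T^*\C^\ell\times R\to\C$ be the homogeneous moment map. The quotients of $\mu^{-1}(0)$ for the characters $1,0,-1$ form a diagram
\begin{equation}\label{tw}
Y^+\to Z\leftarrow Y^-.
\end{equation}

\begin{Lem}\label{twist}
The diagram (\ref{tw}) is a flop of terminal symplectic varieties. It is an isomorphism away from the images of the points $(0,y)$, $y\in R^T$. If $Y^+$ or $Y^-$ is smooth over such a point, then the diagram is there the product of a disc and a Mukai flop of type A.
\end{Lem}

{\em Proof}. In the Cohen--Macaulay variety $T^*\C^\ell\times R$, the singular locus has codimension $\ge4$ and the fixed locus has codimension $\ge6$. Hence the cone $\mu^{-1}(0)$ is normal. It contains closed free orbits, so the three quotients are birational.

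Reduction preserves the codimension of a symplectic stratum where $T$ acts freely, and lowers the codimension of the fixed locus by $2$. So the quotients are smooth and symplectic outside codimension $4$. They are therefore terminal, and both maps are small. Both fibres over the vertex have positive dimension: either $\ell\ge3$, or $T$ has weights of both signs on $R$. The character of $T$ gives a divisor that is ample on $Y^+$ and anti-ample on $Y^-$. The maps are isomorphisms away from the image of the fixed locus.

The fibre of $Y^\pm$ over $(0,y)$ contains the class of a point $(u,y)$ with $u\ne0$, and there $Y^\pm\approx(R,y)$. If this germ is smooth, we linearize the action at $y$. We obtain a disc times the reduction of $T^*\C^c$ for some $c\ge3$, which is the Mukai flop of $T^*\PP^{c-1}$. \qed

\begin{Def}
The diagram (\ref{tw}) is called the {\em twisted Mukai flop} of $(\ell,R)$.
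\end{Def}

A related flop, obtained from a $\C^*$-reduction of a minimal orbit closure of type D, appears in \cite{FL}.

\begin{Def}
A flop $Y\to Z\leftarrow Y'$ is {\em locally a trivial family} of flops from a given list if the following holds at each point of $Z$ over which it is not an isomorphism. Its germ is $\approx$ to a germ of the product of a flop from the list with some variety $B$.
\end{Def}

\begin{Rque}
For smooth $Y$ and for types A and D, the auxiliary discs can be cancelled \cite{HM}, and a germ of a Mukai flop at a singular point is a disc times a Mukai flop at its vertex. So the flop is then locally the product of a Mukai flop and a disc, as in \cite{Na1}.
\end{Rque}

\section{Deformations of slices}

Let $Y\to S$ be a terminalization of a conical symplectic variety, and put $\h=H^2(Y,\C)$. We use the following results of \cite{Na7,Na8,Na9} (see also \cite{Lo2}).
\begin{itemize}
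\item $S$ has a universal $\C^*$-equivariant Poisson deformation $\mathcal S\to\mathcal B$, where $\mathcal B$ is an affine space.
\item $Y$ has a universal equivariant Poisson deformation $\mathcal Y\to\h$. The symplectic form on the smooth part of $Y_t$ has class $t$, and line bundles on $Y$ extend equivariantly to $\mathcal Y$.
\item There are a finite surjection $\psi:\h\to\mathcal B$ and a projective morphism $\mathcal Y\to\mathcal S$ that makes each $Y_t$ a model of $\mathcal S_{\psi(t)}$.
\end{itemize}

Let $Y\to Z$ be a small extremal contraction over $S$. Then $H:=\Pic(Z)_\C$ is a hyperplane in $\h$. Fix an ample line bundle on $Y$. The flop is determined locally by the contraction and this polarization.

\begin{Lem}\label{wall}
The contraction extends to $\mathcal Y\to\mathcal Z\to\mathcal S$. For every $t\in H$, the polarized contractions $Y_t\to Z_t$ and $Y\to Z$ have the same germs up to isomorphism.
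\end{Lem}

{\em Proof}. Let $A$ be the pull-back of an ample line bundle on $Z$. Then $H^1(Y,A^m)=0$ for $m\ge0$. So the extension of $A$ is semiample, and it defines a flat deformation $\mathcal Z\to\h$ of $Z$.

Choose an affine open set $U\subset Z$ on which generators of $\Pic(Z)_\Q$ are trivial. Since $Z$ is terminal, $H^i(U_\reg,\mathcal O)=0$ for $i=1,2$. Under this vanishing, a formal symplectic deformation of $U_\reg$ is determined by the class of its symplectic form (\cite{KV}, \cite{Na7}). Over $H$ this class is zero. So the formal deformation of $U_\reg$ over $H$ is trivial, and so is that of $U$, as we see by taking global functions. By Artin approximation, $\mathcal Z|_H\to H$ is analytically trivial near every point of $Z$.

The morphism $\mathcal Y|_H\to\mathcal Z|_H$ is small and its source is normal. Hence the trivializing vector fields lift, and they trivialize the contraction. The class of the polarization is constant in this trivialization.

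Finally, every $\C^*$-orbit in $\mathcal Z|_H$ has a limit in $Z$. The action identifies the fibre over $t$ with fibres arbitrarily close to the central one. This gives the assertion in both directions. \qed
\vspace{0.12cm}

Now let $S$ be a slice, and let $\z$ be the centre of the Lie algebra of $L$. For a Levi subgroup $M\supset L$ with Lie algebra $\mathfrak m$, put
$$Y_M:=M\times^{P\cap M}\bigl((\n\cap\mathfrak m)+\bar O_L\bigr),\qquad X_M:=\mathrm{Spec}\,\Gamma(Y_M,\mathcal O).$$
Consider the Poisson deformation $G\times^P(\z+\n+\bar O_L)\to\z$ of $Y_P$ (cf.\ \cite{Na4,Lo2}). Take the inverse image of the Slodowy slice, and keep the connected component that contains $Y_S$. This is an equivariant Poisson deformation of $Y_S$. We denote its fibres by $Y_{S,\zeta}$. Since $H^{>0}(Y_S,\mathcal O)=0$, their affinizations $S_\zeta$ form a Poisson deformation of $S$.

\begin{Lem}\label{Lie}
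Let $M$ be the centralizer of $\zeta\in\z$. Then $Y_{S,\zeta}\to S_\zeta$ is locally $\approx$ to $Y_M\to X_M$. If $Y_S$ is $\Q$-factorial, so is $Y_{S,\zeta}$.
\end{Lem}

{\em Proof}. The Jordan decomposition gives $G\times^P(\zeta+\n+\bar O_L)\cong G\times^MY_M$. The action map from $G\times Y_{S,\zeta}$ to this variety is smooth. This proves the first assertion.

The orbits in $\bar O_L$ induce a stratification for which our family is a stratified submersion over $\z$. It has a contracting $\C^*$-action with compact fixed locus. Slodowy's argument \cite[4.2]{Sl}, with Thom's isotopy lemma in place of Ehresmann's theorem, shows that all fibres are homeomorphic as stratified spaces. Thus, if $Y_S$ is $\Q$-factorial, every class in $H^2((Y_{S,\zeta})_\reg,\Q)$ extends to $Y_{S,\zeta}$. Such a class vanishes on $U_\reg$ for a small contractible Stein open set $U$. Since $H^1(U_\reg,\mathcal O)=0$, every Weil divisor is $\Q$-Cartier. \qed

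\begin{Prop}\label{red}
Assume that $Y_S$ is $\Q$-factorial. Let $Y\to Z$ be a small extremal contraction of any terminalization of $S$, and let $z\in Z$. Then there are
\begin{itemize}
\item a Levi subgroup $M\supset L$ whose semisimple rank exceeds that of $L$ by at most one,
\item a point $x'\in X_M$, and $\Q$-Cartier divisors $D,A$ on $Y_M$ over the germ $(X_M,x')$,
\end{itemize}
with the following property. There is a small morphism $Y_M(D)\to Y_M(A)$ of terminal models, on which $D$ and $A$ respectively are ample, and one of its polarized germs is $\approx$ to that of $Y\to Z$ at $z$.
\end{Prop}

{\em Proof}. Let $\kappa:\z\to\mathcal B$ classify the family $S_\zeta$. The set $\psi(H)$ is a hypersurface through the origin of $\mathcal B$. So $\kappa^{-1}(\psi(H))$ is non-empty and has codimension at most one in $\z$. It therefore contains a point $\zeta$ whose centralizer $M$ satisfies the rank condition.

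Choose $t\in H$ with $\psi(t)=\kappa(\zeta)$. By Lemma \ref{wall}, $Y_t\to Z_t$ is a small morphism of terminal models of $S_\zeta$, and the given germ occurs in it. Both models are isomorphic to $Y_{S,\zeta}$ in codimension one. Let $D$ and $A$ be the transforms on $Y_{S,\zeta}$ of their ample divisors. They are $\Q$-Cartier by Lemma \ref{Lie}. Lemmas \ref{Lie} and \ref{germ} transfer them to a germ of $Y_M\to X_M$. \qed

\section{Symplectic resolutions of slices}

We first study the case $s=1$ of \S2. Thus $O$ is obtained from $O_L$ by inserting two columns of height $k$. In the orthogonal case we assume that $V_L\ne0$ and that $O_L$ is not of type $[2^{c},1^2]$ for any $c\ge0$.

The columns of $O_L$ have distinct heights, so $O$ has either one balanced node or two adjacent ones. The terminalization $Y_P$ has Picard number one, and $X$ is not terminal. Hence the exceptional locus of $Y_P\to X$ is a prime divisor $E$, and $-E$ is ample.

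\begin{Lem}\label{fibre}
Let $\rho$ be the dimension of the space of numerical curve classes in the fibre of $Y_P$ over $x$. If $\rho\ge2$, then exactly one block contains a balanced node. After renumbering this block, and reversing it if necessary, its first node is symplectic and one of the following holds.

(i) $v=(2,1)$ and $w=(4,0)$.

(ii) $m_1=0$, $v_2=2$, no node $a\ge3$ is balanced, and $\rho=2$.
\end{Lem}

{\em Proof}. Let $p_a$ be the ranks of $O_L$. By (\ref{rank}), our fibre is a connected component of the variety $F\subset\mathrm{Gr}(k,\mathrm{Ker}(e))$ defined by
$$\rho_a\le p_{a-1}-q_{a-1}+2\sum_{b\ge a}u_b\qquad(a\ge1).$$
For $a=1$ this says that $U$ is isotropic. Fix the sequence $(u_a)$, and let $D_a\subset\mathrm{Gr}(u_a,W_a)$ be defined by the $a$-th inequality. The corresponding stratum of $F$ is an affine bundle over $\prod D_a$, of rank $\sum_{a<b}u_a(w_b-u_b)$. Only strata of rank $0$ or $1$ contribute generators to the Chow group of curves.

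There is one sequence of rank $0$. It is given by $J_i\subset U\subset J_{i-1}$ for some $i$, and its stratum is $D_i$. A sequence of rank $1$ has indices $a<b$ with
$$u_a=w_b-u_b=1,\qquad J_a=J_{b-1},\qquad k=\dim J_a.$$
It is unique if it exists, and then the stratum of rank $0$ is a point. In that case the curve classes are generated by one line for each connected component of $D_a\times D_b$. Each of $D_a,D_b$ is empty, a projective space or a smooth quadric. It is disconnected only if it consists of the two isotropic lines of an orthogonal plane.

Now consider $D_i$ in the rank $0$ stratum. Passing to orthogonal complements, we may assume $u_i\le w_i/2$. Then $D_i$ consists of the subspaces whose radical has dimension at least some number $c$. If $c<u_i$, it is the image of a Grassmann bundle over the Grassmannian of isotropic $c$-spaces. The curve classes of the latter are generated by pencils lying in a fixed isotropic $u_i$-space, and these lift to curves that are contracted in $D_i$. So $D_i$ has only one independent curve class. If $c=u_i$, then $D_i$ is an isotropic Grassmannian. Its components have Picard number at most one, except for $\mathrm{OG}(r-1,2r)$ with $r\ge2$, which has Picard number two.

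Consequently $\rho\ge2$ requires a symplectic index $i$ with $w_i=2r>0$ and one of
\begin{align*}
\mathrm{(a)}\quad&k=\dim J_i+r-1,&p_{i-1}+2k-q_{i-1}&=0;\\
\mathrm{(b)}\quad&k=\dim J_i+r+1,&p_{i-1}+2k-q_{i-1}&=2.
\end{align*}
A disconnected $D_a$ gives (a) with $r=1$, and a disconnected $D_b$ gives (b) with $r=1$. Moreover, $\rho>2$ requires both conditions, at two different indices. We shall use
$$q_{i-1}-q_{i+1}=2\dim J_i+w_i,\qquad r_{i-1}\le p_{i-1}+2k,\qquad r_{i+1}\le p_{i-1}.$$

In case (a) we get $v_{i-1}=0$, and the first $i-1$ columns of $O$ are those of $O_L$. So $h_i\ge h_{i+1}\ge k$ and $v_{i+1}=2k+2-h_i-h_{i+1}$. The columns of $O_L$ are distinct, which excludes $h_i=h_{i+1}=k+1$. Thus $h_{i+1}=k$.

In case (b) we get $v_{i+1}=0$, and both inserted columns are among the first $i+1$. So $k\ge h_i\ge h_{i+1}$ and $v_{i-1}=h_i+h_{i+1}-2k+2$. Since $k\ge2$, the possibility $h_i=h_{i+1}=k-1$ is excluded in the same way. Thus $h_i=k$.

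Put $j=i+1$ in case (a) and $j=i-1$ in case (b). In both cases $m_i=2-v_j$. If $m_i>0$, then $h_j=h_{j+1}=k$, so $j$ is balanced. We now apply (\ref{bal}).
\begin{itemize}
\item If $v_j=0$, then $v_{j-1}=v_{j+1}=0$. No block contains a balanced node, so $X$ is terminal at $x$. The fibre then misses $E$ and is a point, contrary to $\rho\ge2$.
\item If $v_j=1$, then $v_i=r>0$ and $w_j+v_{j-1}+v_{j+1}=2$. Since $v_i$ is even, this gives (i).
\item If $v_j=2$, then $i$ is balanced and the block has the shape (ii).
\end{itemize}
At most one symplectic node is balanced. So unless (i) holds, conditions (a) and (b) cannot occur at different indices, and $\rho=2$. \qed

\begin{Lem}\label{three}
Let $S_0$ be the normalization of the variety of a block of shape (ii). There is a terminal model $Y_0\to S_0$ with numerically independent $\Q$-Cartier divisors $\Lambda,\chi$ such that the following hold.

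(1) $\Lambda$ is ample and is a positive multiple of $-E_0$, where $E_0$ is the reduced exceptional divisor. A general fibre $C$ of $E_0$ is a curve with $\chi\cdot C=0$.

(2) The models $Y_\theta:=Y_0(\Lambda+\theta\chi)$, $\theta\in\Q$, are terminal. They change exactly at $\theta=\pm1/2$, each time by a flop that is locally a trivial family of twisted Mukai flops.
\end{Lem}

{\em Proof}. Put $n=v_1$. Then $n$ is even, and $\dim(W_1\oplus V_2)=2n$ by (\ref{bal}). We perform the reduction that defines $Q(v,w)$ in stages.

Reduction by $Sp(V_1)$ gives the closure $\bar O^+\cup\bar O^-$ of the very even orbit $[2^n]$ in $\so(W_1\oplus V_2)$. Reduction at the nodes $a\ge3$ gives a variety $R$ as in \S3, with $W_3\oplus V_2$ attached to its first node. It remains to reduce by $O(V_2)$, whose reflections interchange $\bar O^+$ and $\bar O^-$. So $S_0$ is the normalized reduction of
$$\bar{\mathcal M}:=\bar O^+\times T^*\C^{w_2}\times R$$
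by $T=SO(V_2)$.

Let $\mathcal M\to\bar{\mathcal M}$ be induced by $T^*\mathrm{OG}^+(n,2n)\to\bar O^+$, and let $\mu$ be its moment map for $T$. Let $\Lambda$ be the spinor line bundle, with the rational linearization given by the spin group, and let $\chi$ be the character of weight $1$. The group $T$ has two fixed components in $\mathrm{OG}^+(n,2n)$. Each has codimension $n-1$, and $\Lambda$ has weights $\pm1/2$ on them.

By (\ref{bal}) we have $n+w_2+v_3\ge4$. With Lemma \ref{torus}, this shows that $\mathcal M^T$ has codimension $\ge6$ and that $T$ acts freely elsewhere. As in Lemma \ref{twist}, the quotients
$$Y_\theta:=\mu^{-1}(0)\git_{\Lambda+\theta\chi}\,T$$
are terminal symplectic varieties. They are models of $S_0$, since by Proposition \ref{local} the fibres over the open stratum of $Q(v,w)$ are closed free orbits.

These quotients change only at the weights of the fixed points, that is, at $\theta=\pm1/2$ \cite{Th}. Linearize the action on $T^*\mathrm{OG}^+(n,2n)$ at a fixed point. Then each wall crossing is locally a disc times the twisted Mukai flop of $(n-1+w_2,R)$. This proves (2). The divisors $\Lambda\pm\chi/2$ define non-trivial contractions of $Y_0$, whereas $\Lambda$ is ample. Hence $\Lambda$ and $\chi$ are independent.

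The exceptional divisor of $\mathcal M\to\bar{\mathcal M}$ is, equivariantly, a negative multiple of $\Lambda$. It induces an anti-ample effective divisor $E_0$ on $Y_0$, which therefore contains the exceptional locus. Conversely, $E_0$ misses the inverse image of the open stratum, so all its components are exceptional.

Each component dominates a stratum of codimension $2$ in $S_0$. The fixed locus of $\bar{\mathcal M}$ has codimension $\ge6$, so a general point of that stratum comes from a closed free orbit. There $Y_0\to S_0$ is $\approx$ to $\mathcal M\to\bar{\mathcal M}$, and hence to the minimal resolution of an $A_1$-singularity, and $\chi$ is trivial. This shows that $E_0$ is reduced and completes (1). \qed

\begin{Thm}\label{main}
Let $S$ be any slice of the normalization of any nilpotent orbit closure in a classical Lie algebra.

(1) Any two projective symplectic resolutions of $S$ are connected by finitely many flops, each locally a trivial family of Mukai flops of type A or D.

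(2) Any two $\Q$-factorial terminalizations of $S$ are connected by finitely many flops, each locally a trivial family of Mukai flops of type A or D, or of twisted Mukai flops.
\end{Thm}

{\em Proof}. We begin with (2), and show that every flop between terminalizations of $S$ has the stated form.

In the orthogonal and symplectic cases, Proposition \ref{local} shows that $S$ is $\approx$ to a product of slices at deep points. By Lemma \ref{germ}, a flop takes place in one factor. So we may assume that $e$ is deep, and then $Y_S$ is $\Q$-factorial by Proposition \ref{Qf}. For $\mathfrak{sl}(n)$, $Y_S$ is smooth.

Apply Proposition \ref{red} at a point where the flop is not an isomorphism. We must describe a non-trivial small morphism $Y_M(D)\to Y_M(A)$ over $(X_M,x')$. By the base point free theorem, a $\Q$-Cartier class on $Y_M$ over this germ is determined by its degrees on the curves over $x'$. Let $\rho$ be the rank of the group of these classes. Clearly $\rho\ge1$, so $M\ne L$.

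If $\rho=1$, then $A$ is trivial, because it is nef but not ample on $Y_M(D)$. Thus $Y_M\to X_M$ is small near $x'$, and our flop is the flop of this contraction. There are three cases for $M$.
\vspace{0.12cm}

(a) {\em Two general linear factors of $L$ merge in $M$.} Then $Y_M$ is the product of $\bar O_L$ and the cotangent bundle of a Grassmannian. So $\rho=1$, and the flop is of type A.
\vspace{0.12cm}

(b) {\em $V_L=0$, and a factor $GL(k)$ is enlarged to $SO(2k)$.} Then $Y_M=T^*\mathrm{OG}^\pm(k,2k)$. Again $\rho=1$, and the flop is of type D.
\vspace{0.12cm}

(c) {\em A factor $GL(k)$ merges with $G(V_L)^\circ$, and we are not in case (b).} Then $Y_M\to X_M$ is a morphism of the kind treated in Lemma \ref{fibre}. Its exceptional locus is the divisor $E$, so $\rho=1$ is impossible.

Write $(X_M,x')\approx S_0\times B$, where $S_0$ comes from the block given by that lemma. The factor $B$ is terminal by Lemma \ref{small}. Now $Y_M$ is the terminal model on which the reduced exceptional divisor is anti-ample, and this property determines it.

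In case (i), $S_0$ is the quotient of the minimal orbit closure $\C^4/\pm1$ of $\so(5)$ by a reflection in $O(5)$. This quotient is $(\C^2/\pm1)^2$. Thus $Y_M\approx T^*\PP^1\times T^*\PP^1\times B$. Both $D$ and $A$ are positive on the two rulings, since these are general fibres of exceptional divisors. So both are ample on $Y_M$, a contradiction.

In case (ii), $Y_M\approx Y_0\times B$ with $Y_0$ as in Lemma \ref{three}. Since $\rho=2$, both $D$ and $A$ are linear combinations of $\Lambda$ and $\chi$. They are positive on $C$, so each is a positive multiple of some $\Lambda+\theta\chi$. By Lemma \ref{three}(2), $A$ has $\theta=\pm1/2$ and $D$ lies in an adjacent open interval. The flop is therefore locally a trivial family of twisted Mukai flops. This proves (2).
\vspace{0.12cm}

For (1), connect the two resolutions by a chain as in (2). Suppose that the source of one flop is smooth. Then the factors $B$ in its local descriptions are smooth. By Lemma \ref{twist}, each twisted germ in it is of type A. In particular its target is smooth, and we continue along the chain. \qed

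\begin{Exam}\label{ex1}
Let $O\subset\mathfrak{sp}(2c+4)$ have type $[3^2,1^{2c-2}]$, with $c\ge1$. The only symplectic resolution of $X$ is the cotangent bundle of the Grassmannian of isotropic planes. Take $e$ of type $[2^2,1^{2c}]$. The reversed block has $v=(2,2)$ and $w=(2,2c)$. By Lemmas \ref{fibre} and \ref{three}, $S$ has exactly three projective symplectic resolutions,
$$Y_{-1}\dashrightarrow Y_0\dashrightarrow Y_1.$$
They are joined by Mukai flops of $T^*\PP^{2c}$, and only $Y_0$ is restricted from $X$.

Next let $O\subset\mathfrak{sp}(12)$ have type $[3^2,2^2,1^2]$. Then $X$ is singular, $\Q$-factorial and terminal, so it has no symplectic resolution. Its slice at the orbit $[2^6]$ has the singularity $\bar O_{[2^2,1^2]}\subset\so(6)$, which has two.
\end{Exam}

\begin{Exam}\label{ex2}
Let $(\ell,R)$ be as in \S3, with $R$ $\Q$-factorial. The case where $R$ is a point is covered by Example \ref{ex1}. Otherwise, lower the number $w_1$ of $R$ by $2$, and put two new nodes in front, with $v=(2,2)$ and $w=(2,\ell-1)$. This is a block of shape (ii). Realize it by a deep point.

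The orbit $O_L$ is not of type $[2^c,1^2]$, because $R$ is $\Q$-factorial. So $Y_S=Y_0$, and this is a terminalization of Picard number two by Proposition \ref{Qf} and Lemma \ref{fibre}. By Lemma \ref{three}, $S$ has exactly three terminalizations. Both flops between them are modelled on the twisted Mukai flop of $(\ell,R)$.
\end{Exam}

\begin{Exam}\label{ex3}
In Example \ref{ex2} take $\ell=1$, and let $R=\C^4/\pm1$ be the minimal orbit closure of $\so(5)$. We obtain the 4-dimensional slice of $\bar O_{[4^2,3]}\subset\so(11)$ at the orbit $[3^3,1^2]$. The twisted Mukai flop is the reduction of $T^*\C^3$ by $\C^*$ with weights $(1,1,2)$.

By the description of $F$ in Lemma \ref{fibre}, the central fibre of $Y_0$ consists of two quadric cones meeting at their common vertex. All other fibres have dimension at most one. So $Y_0$ contains no $\PP^2$, and it admits no Mukai flop of type A or D at all. Yet $S$ has three terminalizations. Hence twisted Mukai flops cannot be omitted from Theorem \ref{main}(2).
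\end{Exam}

The arguments of \S4 do not use the assumption that $\g$ is classical. Proposition \ref{Qf} and Lemma \ref{fibre} do, and we have not determined the flops of slices in exceptional Lie algebras.

\end{document}
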